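\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ran}{Ran}

\title{The exact error and range of the quenched local limit theorem\\ for stochastic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

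\begin{abstract}
Dunlap and Gu showed that the quenched density of a Brownian particle in a
white-in-time, spatially smooth Gaussian velocity field is asymptotically a
Gaussian density times a stationary field. We find the order of the error in
this approximation, with matching upper and lower bounds at every point of
space when the field is nondegenerate. The approximation holds if and only if
$|x|\ll t^{3/4}$ in dimension one, $|x|\ll t/\sqrt{\log t}$ in dimension two,
and $|x|\ll t$ in higher dimensions, except that for incompressible planar
flows the condition is $|x|\ll t/(\log t)^{1/4}$. The upper bounds hold in all
moments and yield almost sure uniform convergence. The velocity field may be
arbitrarily strong.
\end{abstract}

\section{Introduction}

Fix $d\ge1$ and $\nu>0$. Let $V$ be a centered Gaussian vector field on
$\R\times\R^d$, Brownian in time, with
\[
 \E V_i(\dif t,x)V_j(\dif s,y)=\delta(t-s)R_{ij}(x-y)\,\dif s\,\dif t,
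\]
where $R\in\mathcal C^\infty_{\mathrm c}(\R^d;\R^{d\times d})$ is not
identically zero. We call $V$ \emph{incompressible} if
$\sum_i\partial_iR_{ij}\equiv0$ for every $j$, which forces $d\ge2$, and
\emph{compressible} otherwise. Given an independent Brownian motion $B$ with
covariance $\nu tI_d$, consider the It\^o equation
\begin{equation}\label{eq:SDE}
 \dif X(t)=V(\dif t,X(t))+\dif B(t),\qquad X(0)=0.
\end{equation}
Write $u(t,\cdot)$ for the density of $X(t)$ given $V$. Its expectation is the
centered Gaussian density $G_t$ with covariance $ta$, where $a=\nu I_d+R(0)$.

Dunlap and Gu \cite[Theorem~1.1]{DG22} constructed a positive
spacetime-stationary field $U$ of mean one such that, for every $\eps>0$ and
large $t$,
\begin{equation}\label{eq:DG}
 \sup_x\E|u(t,x)-G_t(x)U(t,x)|^2\le Ct^{-d}
 \begin{cases}t^{-1/3}\log t,&d=1,\\ t^{-2/(2+d)+\eps},&d\ge2.\end{cases}
\end{equation}
They deduced that $u/G-U\to0$ in a region of the form $|x|^2\le ct\log t$. We
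determine the true size of $u/G-U$, and with it the true region of convergence.

For $\beta\ge0$ and $r>0$, put
\[
 \varrho_\beta(r)=
 \begin{cases}(1+r)^{-d/2}&\text{if $V$ is compressible,}\\
 (1+r)^{-d/2}\min\{1,r^{-1}+\beta^2\}&\text{if $V$ is incompressible.}\end{cases}
\]
The square of the error will be governed by
\begin{equation}\label{eq:Edef}
 \Err(t,x)=\int_0^t\Big(\beta^2+\frac r{t^2}\Big)\varrho_\beta(r)\,\dif r,
 \qquad \beta=\frac{|a^{-1}x|}{t}.
\end{equation}
For $|x|\ge t\ge2$ this is bounded below by a positive constant. For $t\ge2$
and $|x|\le t$, the order of $t^2\Err(t,x)$ is given by the following table.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 &\text{compressible}&\text{incompressible}\\\hline
 d=1&|x|^2t^{1/2}+t^{3/2}&\\
 d=2&|x|^2\log t+t&|x|^2+(1+|x|^4t^{-2})\log t\\
 d=3&|x|^2+t^{1/2}&|x|^2+1\\
 d=4&|x|^2+\log t&|x|^2+1\\
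 d\ge5&|x|^2+1&|x|^2+1
\end{array}
\end{equation}
We write $\|Y\|_p=(\E|Y|^p)^{1/p}$, and $\asymp$ for two-sided bounds with
constants depending only on $R$, $\nu$, and $p$. The range $\Ran R(0)$ is the
span of the values of $V$. It is all of $\R^d$ unless the component of $V$ in
some fixed direction vanishes identically.

\begin{thm}\label{thm:main}
For every $p\in[2,\infty)$ there are $c_p>0$ and $C_p<\infty$, depending also
on $R$ and $\nu$, such that for all $t\ge C_p$ and $x\in\R^d$,
\begin{equation}\label{eq:upper}
 \Big\|\frac{u(t,x)}{G_t(x)}-U(t,x)\Big\|_p\le C_p\,\Err(t,x)^{1/2}
 \qquad\text{whenever }\Err(t,x)\le c_p.
\end{equation}
For all large $t$, uniformly over all $x\in\Ran R(0)$,
\begin{equation}\label{eq:twosided}
 \E\Big|\frac{u(t,x)}{G_t(x)}-U(t,x)\Big|\asymp\min\{1,\Err(t,x)^{1/2}\}.
\end{equation}
If $t_n\to\infty$ and $x_n\in\Ran R(0)$, then
$u(t_n,x_n)/G_{t_n}(x_n)-U(t_n,x_n)\to0$ in probability if and only if
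$|x_n|=o(x_*(t_n))$, and in that case it does so in every $L^p$, $p<\infty$.
Finally, for $t\ge C_p$,
\begin{equation}\label{eq:sup}
 \sup_{x\in\R^d}\|u(t,x)-G_t(x)U(t,x)\|_p^2\asymp t^{-d}\eps_*(t).
\end{equation}
Here
\[
 (x_*(t),\eps_*(t))=\begin{cases}
 (t^{3/4},\ t^{-1/2}),&d=1,\\
 (t(\log t)^{-1/2},\ t^{-1}\log t),&d=2,\ V\text{ compressible},\\
 (t(\log t)^{-1/4},\ t^{-1}),&d=2,\ V\text{ incompressible},\\
 (t,\ t^{-1}),&d\ge3.\end{cases}
\]
\end{thm}

Since all moments are controlled, we also get a statement for a fixed
realization of the environment. We record it together with the optimal form of
the correlation bounds of \cite{DG22}, where the decay obtained in time was
$|t|^{-(d-\eps)/4}$.

\begin{thm}\label{thm:as}
Let $\alpha_1=3/4$, and $\alpha_d=1$ for $d\ge2$. For every
$\alpha\in[1/2,\alpha_d)$ and $\eps>0$, the continuous versions of $u$ and $U$
almost surely satisfy, for all large $t$,
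\begin{equation}\label{eq:as}
 \sup_{|x|\le t^\alpha}\Big|\frac{u(t,x)}{G_t(x)}-U(t,x)\Big|
 \le t^{\alpha-\alpha_d+\eps}.
\end{equation}
Moreover,
\begin{equation}\label{eq:cov}
 |\Cov(U(t,x),U(0,0))|\le C(1+|t|+|x|^2)^{-d/2}.
\end{equation}
If $V$ is compressible, then $t^{d/2}\Cov(U(t,0),U(0,0))$ has a positive limit
as $t\to\infty$.
\end{thm}

Local limit theorems with a stationary prefactor were proved for lattice walks
in dynamic environments in \cite{BMP99,DeGu22}. For the model \eqref{eq:SDE} we
know of no earlier improvement of the pointwise bound \eqref{eq:DG}. Subsequent
work has studied the density tested against functions that vary on the scale
$\sqrt t$, an operation that averages out $U$. Kotitsas, Luo, and Maurelli
\cite{KLM25} proved an Edwards--Wilkinson limit for such averages in the
diffusive regime. Drillick and Parekh \cite{DP25} proved Gaussian fluctuations,
for a large class of models, in windows centered as far out as $t^{3/4}$,
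$t/\sqrt{\log t}$, and $t$ in dimensions $1$, $2$, and at least $3$. For
non-Gaussian limits at the critical scale, see \cite{Par24} in $d=1$ and
\cite{DHP26} in $d=2$.

These three scales are therefore not new; they go back to the predictions of
\cite{LDT17,BLD20}. Theorem~\ref{thm:main} shows that they are also the exact
limits of the pointwise approximation $u\approx GU$, except for incompressible
planar flows. The scale $t(\log t)^{-1/4}$ that we find there occurs in
\cite{DP25} for a different class of environments, in which the quenched mean
of a step is deterministic. Here it arises because the spectral density of an
incompressible $V$ vanishes at the origin. Our results concern the size of the
error, and we do not identify its limiting law.

\subsection{Proof strategy}

The argument of \cite{DG22} switches off the noise during most of the time
interval and estimates the cost with the two-point correlation equation. We
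instead fix the endpoint and regard the transition density as a function
$\psi$ of the starting point. It solves a backward transport equation, which
gives an exact formula for $u/G-U$ as a stochastic integral of $\nabla\psi$
against an explicit deterministic weight.

The main task is to bound all moments of $\nabla\psi$ when the noise is not
small. In Section~\ref{sec:gradient}, the energy identity and the Gaussian
Poincar\'e inequality show that, over a long time, the random evolution is
close to the heat flow. An iteration over dyadic scales turns this into a
gradient estimate with the same decay as for the heat equation. The principle
of inheriting regularity from the homogenized equation is due to Avellaneda and
Lin \cite{AL87}, and its quantitative form to Armstrong and Smart \cite{AS16}.
Annealed gradient bounds for divergence-form equations were proved in
\cite{DD05,MO15}.

In Section~\ref{sec:kernel} we combine the gradient estimate with exponential
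tilting, which is standard in the moderate deviation literature, to bound
$\psi$ and $\nabla\psi$ far from the origin. Related bounds on multipoint
correlation functions appear in \cite{KLM25,DP25,DHP26}; we do not use them.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. For its lower
bound we condition on a time interval short enough for the fourth moment to be
controlled, and compute the first two Wiener chaoses. Theorem~\ref{thm:as} is
proved in Section~\ref{sec:as}.

\section{Setup and preliminaries}

Throughout, $p\in[2,\infty)$. The positive constants $c,C$ depend only on
$R,\nu,p$ unless we indicate otherwise. We write
\[
 \A=\tfrac12\tr(a\nabla^2),\qquad H_sf=G_s*f,\qquad
 q(\zeta)=\tfrac12\zeta\cdot a\zeta,\qquad\langle f,g\rangle=\int f\cdot g,
\]
where $\nabla^2$ is the Hessian and the dot product on $\mathbf C^d$ is
bilinear.

\subsection{The backward stochastic PDE}

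Let $u_{s,t}(y,x)$ be the quenched transition density from $(s,y)$ to $(t,x)$,
so that $u(t,x)=u_{0,t}(0,x)$. These kernels satisfy the Chapman--Kolmogorov
equation and are independent over disjoint time intervals. By
\cite[Corollary~3.2]{DG22},
\begin{equation}\label{eq:Udef}
 U(t,x)=\lim_{s\to-\infty}\int u_{s,t}(y,x)\,\dif y\qquad\text{in }L^2.
\end{equation}
Over bounded time intervals, classical parabolic theory is sufficient.

\begin{lem}\label{lem:short}
The kernel $u_{s,t}$ has a version that is smooth in $(y,x)$. For $T<\infty$
and integers $j,k\ge0$ there are $C,\kappa\ge1$, depending also on $T,j,k$,
such that
\[
 \|\nabla_y^j\nabla_x^ku_{s,s+r}(y,x)\|_p\le Cr^{-(j+k)/2}G_{\kappa r}(x-y),
 \qquad0<r\le T.
\]
\end{lem}

\begin{proof}
We may take $p=n$ to be an even integer. Run $n$ particles with the same $V$
and independent copies of $B$. They form a driftless diffusion in $\R^{nd}$
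whose diffusion matrix $(\nu\delta_{il}I_d+R(y_i-y_l))_{i,l\le n}$ is at least
$\nu I_{nd}$ and has bounded derivatives of all orders. By
\cite[Chapter~9, \S6, Theorem~7]{Fri64}, its transition density
$\Gamma_r(\mathbf y,\mathbf x)$ is smooth, and each derivative of total order
$m$ is bounded by $Cr^{-(nd+m)/2}\exp(-c|\mathbf x-\mathbf y|^2/r)$ for
$r\le T$.

Now $\Gamma_r$ is the expectation of the $n$-fold tensor power of the quenched
kernel. Mollify that kernel in both variables. The $n$th moment of a derivative
of order $j+k$ is then a mollification of a derivative of $\Gamma_r$ of order
$n(j+k)$, evaluated at $(y,\dots,y;x,\dots,x)$. Sobolev embedding and Fatou's
lemma allow us to remove the mollification.
\end{proof}

We now reverse time. Let $W(r,y)=V(0,y)-V(-r,y)$ for $r\ge0$, and let $(\W_r)$
be its filtration. For $0\le s<r$ define
\[
 S_{s,r}f(y)=\int u_{-r,-s}(y,z)f(z)\,\dif z,\qquad
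 \psi_r(y)=u_{-r,0}(y,0),\qquad M_r=\int\psi_r.
\]
The Markov operator $S_{s,r}$ is independent of $\W_s$ and has mean $H_{r-s}$,
and $\psi_r=S_{s,r}\psi_s$. By \eqref{eq:Udef}, the martingale $M_r$ converges
to $M_\infty=U(0,0)$. By stationarity,
\begin{equation}\label{eq:law}
 (u(t,-x),U(t,-x))\overset{\mathrm{law}}=(\psi_t(x),M_\infty).
\end{equation}

Let $\varphi_{s,t}$ be the stochastic flow of \eqref{eq:SDE}. For a Schwartz
function $f$, the backward It\^o formula \cite[\S4.4]{Kun97} reads
\[
 f(\varphi_{s,t}(y))=f(y)+\int_s^t\A(f\circ\varphi_{r,t})(y)\,\dif r
 +\int_s^t\nabla(f\circ\varphi_{r,t})(y)\cdot[V(\hat\dif r,y)+\hat\dif B(r)],
\]
where $\hat\dif$ denotes backward integration. Conditioning on $V$, we see that
$f_r=S_{s,r}f$ solves the It\^o equation
\begin{equation}\label{eq:SPDE}
 \dif f_r=\A f_r\,\dif r+\nabla f_r\cdot W(\dif r).
\end{equation}
By Lemma~\ref{lem:short}, $\psi_s$ is almost surely a Schwartz function, so
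$\psi$ also solves \eqref{eq:SPDE} for $r>0$. Thus, if $w$ is deterministic, is
bounded together with its derivatives, and solves $\partial_sw+\A w=0$, then
\begin{equation}\label{eq:mild}
 \langle w_{s_1},\psi_{s_1}\rangle-\langle w_{s_0},\psi_{s_0}\rangle
 =I_{s_0,s_1}[w]:=\int_{s_0}^{s_1}\langle w_s\nabla\psi_s,W(\dif s)\rangle.
\end{equation}
We will use two limiting cases. If $w_s=G_{s_1-s}(y-\cdot)$, the first term on
the left is $\psi_{s_1}(y)$, by martingale convergence. If $w_0(0)=0$, the
second term tends to zero in $L^p$ as $s_0\downarrow0$, by
Lemma~\ref{lem:short}.

\subsection{Bounds on stochastic integrals}

Write $R(z)=\int\e^{\ii k\cdot z}\hat R(k)\,\dif k$. The matrix $\hat R(k)$ is
Hermitian, nonnegative, bounded, and real-analytic in $k$. It defines a
seminorm on $\mathbf C^d$ by $|z|_k^2=z\cdot\hat R(k)\bar z$. The martingale
$\int\langle F_s,W(\dif s)\rangle$ has quadratic variation $\int\Q(F_s)\,\dif s$,
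where
\begin{equation}\label{eq:Q}
 \Q(F)=\iint F(y)\cdot R(y-y')F(y')\,\dif y\,\dif y'
 =\int\Big|\int\e^{\ii k\cdot y}F(y)\,\dif y\Big|_k^2\,\dif k.
\end{equation}
In particular,
\begin{equation}\label{eq:Qbound}
 \Q(F)\le C\min\{\|F\|_{L^1(\R^d)}^2,\|F\|_{L^2(\R^d)}^2\}.
\end{equation}
If $V$ is incompressible, then $\hat R(k)k=0$ for all $k$, so $\hat R(0)=0$ by
continuity. The smooth nonnegative function $\tr\hat R$ is then at most
$C|k|^2$, whence $|z|_k^2\le C\sum_{i<j}|k_iz_j-k_jz_i|^2$. So $\Q(F)$ is
controlled by the $L^2$ norm of the curl of $F$, and
\begin{equation}\label{eq:curl}
 \Q(w\nabla f)\le C\int|\nabla w|^2|\nabla f|^2
 \qquad\text{if $V$ is incompressible.}
\end{equation}

Call a function $b\ge0$ a \emph{bump of scale $\sigma$} if $\int b\le C$ and
$\sup b\le C\sigma^{-d/2}$. Given $\beta\ge0$, put
\[
 [w]_\sigma=|w|+\frac{|\nabla w|}{\sigma^{-1/2}+\beta}.
\]

\begin{lem}\label{lem:BDG}
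Suppose that
$[w_s]_{\sigma(s)}(y)\,\|\nabla\psi_s(y)\|_p\le A(s)b_s(y)$ for all $y$ and all
$s\in(s_0,s_1)$, where $b_s$ is a bump of scale $\sigma(s)$. Then
\[
 \|I_{s_0,s_1}[w]\|_p^2\le C\int_{s_0}^{s_1}A(s)^2\varrho_\beta(\sigma(s))\,\dif s.
\]
\end{lem}

\begin{proof}
By the Burkholder--Davis--Gundy and Minkowski inequalities, the left side is at
most $C\int\|\Q(w_s\nabla\psi_s)\|_{p/2}\,\dif s$. By \eqref{eq:Qbound} and
Minkowski's inequality, the integrand is at most $CA^2\min\{1,\sigma^{-d/2}\}$.
In the incompressible case, \eqref{eq:curl} also bounds it by
$CA^2(\sigma^{-1}+\beta^2)\sigma^{-d/2}$.
\end{proof}

\section{The gradient estimate}\label{sec:gradient}

The goal of this section is the following proposition, whose constants do not
depend on the length of the time interval.

\begin{prop}\label{prop:grad}
There are $C,\kappa<\infty$ such that, for all $T>0$, all $y\in\R^d$, and all
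bounded measurable $f$,
\[
 \|\nabla S_{0,T}f(y)\|_p\le CT^{-1/2}\big(H_{\kappa T}|f|^p(y)\big)^{1/p}.
\]
\end{prop}

We first compare $S_{0,T}$ with $H_T$. Below, $L^p(G_s)$ is the Lebesgue space
of the probability measure $G_s(y)\,\dif y$.

\begin{lem}\label{lem:homog}
There is $\delta=\delta(R,\nu,p)>0$ such that, for $T\ge1$, $s>0$, and bounded
measurable $f$,
\begin{equation}\label{eq:homog}
 \big(\E\|(S_{0,T}-H_T)f\|_{L^p(G_s)}^p\big)^{1/p}
 \le CT^{-\delta}\|f\|_{L^p(G_{s+T})}.
\end{equation}
\end{lem}

\begin{proof}
It suffices to prove
\begin{equation}\label{eq:homog0}
 \|(S_{0,T}-H_T)f(0)\|_p\le CT^{-\delta}\|f\|_{L^p(G_T)},
\end{equation}
since we can then translate to $y$ and integrate the $p$th power against
$G_s(y)$. The map $f\mapsto(S_{0,T}-H_T)f(0)$ has norm at most $2$ between the
$L^\infty$ spaces. By Riesz--Thorin interpolation and density, we may therefore
assume that $p=2$ and $f\in\mathcal C_{\mathrm c}^\infty$.

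Let $f_r=S_{0,r}f$, and for $0<s\le T$ define
\[
 D(s)=\E\langle G_s,|\nabla f_{T-s}|^2\rangle,\qquad
 v(s)=\E\big[\langle G_s,f_{T-s}^2\rangle-\langle G_s,f_{T-s}\rangle^2\big]\ge0.
\]
Since $a-R(0)=\nu I_d$, It\^o's formula and \eqref{eq:SPDE} give
\[
 \partial_r\E f_r^2=\A\E f_r^2-\nu\E|\nabla f_r|^2.
\]
Also, $r\mapsto\langle G_{T-r},f_r\rangle$ is a martingale, so its second
moment is nondecreasing. Hence $v'\ge\nu D$. The Gaussian Poincar\'e inequality
gives $v(s)\le\|a\|sD(s)$, where $\|a\|$ is the operator norm. Thus
$v'(s)\ge\gamma v(s)/s$ with $\gamma=\nu/\|a\|$, and so
\[
 \nu\int_0^sD\le v(s)\le(s/T)^\gamma v(T)\le(s/T)^\gamma\|f\|_{L^2(G_T)}^2.
\]
The martingale just mentioned runs from $H_Tf(0)$ to $S_{0,T}f(0)$. By
\eqref{eq:Qbound},
\[
 \|(S_{0,T}-H_T)f(0)\|_2^2=\int_0^T\E\Q(G_s\nabla f_{T-s})\,\dif s
 \le C\int_0^T(1+s)^{-d/2}D(s)\,\dif s.
\]
Splitting the integral at $s=\sqrt T$ bounds it by
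$C(T^{-\gamma/2}+T^{-d/4})\|f\|^2_{L^2(G_T)}$.
\end{proof}

We also need the deterministic estimate
\begin{equation}\label{eq:OU}
 \|H_{s'-s}g-\langle G_{s'},g\rangle\|_{L^p(G_s)}
 \le C(s/s')^{1/2}\|g\|_{L^p(G_{s'})},\qquad0<s\le s'.
\end{equation}
After a dilation, $H_{s'-s}$ is the Ornstein--Uhlenbeck operator with
correlation $\rho=(s/s')^{1/2}$. These operators compose by multiplying
correlations, and have norm $\rho$ on mean-zero functions in $L^2$. By Nelson's
theorem \cite{Nel73}, the one with correlation $(p-1)^{-1/2}$ is a contraction
from $L^2$ to $L^p$. This proves \eqref{eq:OU} for $\rho\le(p-1)^{-1/2}$, and
for larger $\rho$ it follows from Jensen's inequality.

\begin{proof}[Proof of Proposition~\ref{prop:grad}]
Take $y=0$. Let $\kappa_0\ge1$ be the value of $\kappa$ in
Lemma~\ref{lem:short} for $T=1$, $j=1$, $k=0$. That lemma and Minkowski's
inequality prove the proposition for $T\le\kappa_0+1$. For larger $T$, let
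$n\ge1$ be the largest integer with $s_n:=(T-1)/(2^n-1)\ge\kappa_0$, and put
$s_j=2^{n-j}s_n$ for $0\le j\le n$. Then
\[
 \kappa_0\le s_n\le3\kappa_0,\qquad s_0-s_n=T-1,\qquad T\le s_0\le2T.
\]
Define $F_0=g_0=f$ and, for $1\le j\le n$,
\[
 F_j=S_{0,s_0-s_j}f,\qquad g_j=F_j-H_{s_j}F_{j-1}.
\]
We will bound the normalized oscillations
\[
 O_j=s_j^{-1/2}\big(\E\|F_j-\langle G_{s_j},F_j\rangle\|^p_{L^p(G_{s_j})}\big)^{1/p}.
\]
The function $g_j$ is obtained from $F_{j-1}$ by applying an independent copy
of $S_{0,s_j}-H_{s_j}$, which annihilates constants. Since $2s_j=s_{j-1}$,
Lemma~\ref{lem:homog} gives
\[
 \big(\E\|g_j\|_{L^p(G_{s_j})}^p\big)^{1/p}\le Cs_j^{1/2-\delta}O_{j-1},\qquad j\ge1.
\]
By induction, $F_k=\sum_{j=0}^kH_{s_j-s_k}g_j$. Applying \eqref{eq:OU} to each
term, we get
\[
 O_k\le Cs_0^{-1/2}\|f\|_{L^p(G_{s_0})}+C\sum_{j=1}^ks_j^{-\delta}O_{j-1}.
\]
As $\sum_js_j^{-\delta}\le C$, the discrete Gr\"onwall inequality yields
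$O_n\le CT^{-1/2}\|f\|_{L^p(G_{2T})}$.

Finally, $\nabla S_{0,T}f=\nabla S_{T-1,T}(F_n-\langle G_{s_n},F_n\rangle)$. By
independence and Lemma~\ref{lem:short},
\[
 \|\nabla S_{0,T}f(0)\|_p
 \le C\int G_{\kappa_0}(z)\|F_n(z)-\langle G_{s_n},F_n\rangle\|_p\,\dif z\le CO_n.\qedhere
\]
\end{proof}

We will apply the proposition conditionally on $\W_{r-L}$. For $0<L<r$ and any
$\W_{r-L}$-measurable random variable $Y$, it gives
\begin{equation}\label{eq:gradpsi}
 \|\nabla\psi_r(y)\|_p\le CL^{-1/2}
 \Big(\int G_{\kappa L}(z)\|\psi_{r-L}(y+z)-Y\|_p^p\,\dif z\Big)^{1/p}.
\end{equation}

\section{Bounds on the fundamental solution}\label{sec:kernel}

Let $\omega_r(y)=r^{-d/2}(1+|y|/\sqrt r)^{-d-3}$. These weights satisfy the
``3P inequality'' familiar from stable heat kernels \cite{BJ07}:
\begin{equation}\label{eq:3P}
 \omega_{r-s}(y-z)\,\omega_s(z)\le C\omega_r(y)\,[\omega_{r-s}(y-z)+\omega_s(z)],
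 \qquad0<s<r.
\end{equation}
Indeed, one of $s,r-s$ is at least $r/2$, and one of $|z|,|y-z|$ is at least
$|y|/2$. So the smaller factor on the left is at most
$C\min\{r^{-d/2},r^{3/2}|y|^{-d-3}\}\le C\omega_r(y)$.

For $\lambda\in\R^d$ and $\beta=|\lambda|$, define
\[
 e_r(y)=\e^{\lambda\cdot y-rq(\lambda)},\qquad
 \omega_r^\lambda(y)=\frac{\omega_r(y-ra\lambda)}{e_r(y)},\qquad
 \ell_\beta(T)=\int_0^T\varrho_\beta(r)\,\dif r.
\]
Completing the square gives
\begin{equation}\label{eq:tilt}
 G_{r-s}(y-z)=\frac{e_s(z)}{e_r(y)}\,G_{r-s}\big((y-ra\lambda)-(z-sa\lambda)\big).
\end{equation}
We note that $\varrho_\beta$ is nonincreasing, and that
$(1+r)^{-d/2-1}\le\varrho_0(r)\le\varrho_\beta(r)\le(1+r)^{-1/2}$.

\begin{prop}\label{prop:kernel}
There are $c_p\in(0,1]$ and $C<\infty$ such that, if
$\beta^2\ell_\beta(T)\le c_p$, then for $0<r\le T$ and $y\in\R^d$,
\begin{equation}\label{eq:kernel}
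 \|\psi_r(y)\|_p\le C\omega_r^\lambda(y),\qquad
 \|\nabla\psi_r(y)\|_p\le C(r^{-1/2}+\beta)\,\omega_r^\lambda(y).
\end{equation}
\end{prop}

\begin{proof}
Let $N=\sup_{0<r\le T}\sup_y\|\psi_r(y)\|_p/\omega^\lambda_r(y)$. We have
$G_{\kappa r}\le C\omega_r^\lambda$ with a constant depending only on $a$,
$\kappa$, and an upper bound for $\beta^2r$. Hence $N<\infty$ by
Lemma~\ref{lem:short}. Let $T_0\ge1$ be a constant to be chosen. For
$r\le\min\{2T_0,T\}$ we have $\beta^2r\varrho_0(2T_0)\le\beta^2\ell_\beta(T)\le1$,
so the same reasoning gives
\begin{equation}\label{eq:initial}
 \|\psi_r(y)\|_p\le C(T_0)\,\omega_r^\lambda(y),\qquad r\le\min\{2T_0,T\}.
\end{equation}

If $L=\min\{r/2,\beta^{-2}\}$, then
$\omega^\lambda_{r-L}(y+z)\le C\omega_r^\lambda(y)\e^{C|z|/\sqrt L}$. Thus
\eqref{eq:gradpsi} with $Y=0$ yields
\begin{equation}\label{eq:gradN}
 \|\nabla\psi_r(y)\|_p\le CN(r^{-1/2}+\beta)\,\omega_r^\lambda(y),\qquad r\le T.
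\end{equation}
It remains to bound $N$.

For $2T_0\le r\le T$, we have by \eqref{eq:mild} that
\[
 \psi_r(y)=H_{r-T_0}\psi_{T_0}(y)+I_{T_0,r}[w],\qquad w_s=G_{r-s}(y-\cdot).
\]
The first term has $L^p$ norm at most $C(T_0)\omega_r^\lambda(y)$, by
\eqref{eq:initial}, \eqref{eq:tilt}, and \eqref{eq:3P}. For the second, put
$\sigma=\min\{s,r-s\}$, $\tilde y=y-ra\lambda$, and $\tilde z=z-sa\lambda$. By
\eqref{eq:tilt},
\[
 [w_s]_\sigma(z)\le C\frac{e_s(z)}{e_r(y)}\,\omega_{r-s}(\tilde y-\tilde z).
\]
Together with \eqref{eq:gradN} and \eqref{eq:3P}, this gives
\[
 [w_s]_\sigma(z)\|\nabla\psi_s(z)\|_p\le CN(s^{-1/2}+\beta)\,\omega_r^\lambda(y)\,
 [\omega_{r-s}(\tilde y-\tilde z)+\omega_s(\tilde z)].
\]
The last factor is a bump of scale $\sigma$. Lemma~\ref{lem:BDG} now shows that
\[
 \frac{\|I_{T_0,r}[w]\|_p^2}{\omega_r^\lambda(y)^2}
 \le CN^2\int_{T_0}^r(s^{-1}+\beta^2)\varrho_\beta(\min\{s,r-s\})\,\dif s
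 \le CN^2\big(T_0^{-1/2}+\beta^2\ell_\beta(T)\big),
\]
where $C$ does not depend on $T_0$. Choosing $T_0$ large and $c_p$ small, we
obtain $N\le C(T_0)+N/2$.
\end{proof}

With $\lambda=0$, the bounds \eqref{eq:kernel} hold for all $r>0$. Integrating
the first, and using the second in Lemma~\ref{lem:BDG} with $w=1$, we get
\begin{equation}\label{eq:mass}
 \|M_r\|_p\le C,\qquad
 \|M_\infty-M_r\|_p^2\le C\int_r^\infty\frac{\varrho_0(s)}s\,\dif s\le C\varrho_0(r),
 \qquad r\ge1.
\end{equation}

The bound on $\nabla\psi_r(y)$ does not reflect the vanishing of $\nabla G_r$
at the origin. The next lemma does, and it is needed only to get the exact
error for $|x|\ll\sqrt t$.

\begin{lem}\label{lem:center}
For $r\ge1$ and $y\in\R^d$, we have
$\|\nabla\psi_r(y)\|_p\le Cr^{-d/2-1}\big(|y|+\ell_0(r)^{1/2}\big)$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:BDG} and Proposition~\ref{prop:kernel} with $\beta=0$.
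Let $L\ge1$ be a constant to be chosen; the constants $C$ below do not depend
on it. Fix $T<\infty$ and set
\[
 J_r(y)=r^{-d/2-1}\big(|y|+(L\ell_0(r))^{1/2}\big),\qquad
 N=\sup_{1\le r\le T}\sup_y\frac{\|\nabla\psi_r(y)\|_p}{J_r(y)}.
\]
By \eqref{eq:kernel}, $N$ is finite and the ratio is at most $C$ for $r\le4L$.
Let $4L\le r\le T$, and put $\Phi=H_L\psi_{r-2L}$. We will use that
\begin{equation}\label{eq:J}
 J_s(z)\le C\big(J_r(y)+r^{-d/2-1}|y-z|\big)\le CJ_r(y)\big(1+|y-z|/\sqrt L\big),
 \qquad r/2\le s\le r.
\end{equation}

\emph{Step 1: the gradient of $\Phi$.} Let $w_s=(\partial_iG_{r-L-s})(y-\cdot)$.
By \eqref{eq:mild},
\[
 \partial_i\Phi(y)=w_0(0)M_{r/2}+I_{0,r/2}[w-w_0(0)]+I_{r/2,r-2L}[w].
\]
The first term has $L^p$ norm at most $Cr^{-d/2-1}|y|$. For $s\le r/2$ we have
\[
 [w_s-w_0(0)]_s(z)\le Cr^{-d/2-1}(|z|+\sqrt s),
\]
so the second has norm at most $Cr^{-d/2-1}\ell_0(r)^{1/2}$. For the third,
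take $\sigma=r-L-s\ge L$. Then
$[w_s]_\sigma(z)\le C\sigma^{-1/2}G_{2\sigma}(y-z)$, and \eqref{eq:J} gives
\[
 \|I_{r/2,r-2L}[w]\|_p^2
 \le CN^2\int_L^r\Big(\frac{J_r(y)^2}\sigma+r^{-d-2}\Big)\varrho_0(\sigma)\,\dif\sigma
 \le CN^2L^{-1/2}J_r(y)^2.
\]
Thus $\|\nabla\Phi(y)\|_p\le C(1+NL^{-1/4})J_r(y)$ for all $y$.

\emph{Step 2: closing the estimate.} The difference $\psi_{r-L}(y)-\Phi(y)$ is
$I_{r-2L,r-L}[w]$ with $w_s=G_{r-L-s}(y-\cdot)$. By \eqref{eq:J} and
Lemma~\ref{lem:BDG}, its norm is at most
$CN\ell_0(L)^{1/2}J_r(y)\le CNL^{1/4}J_r(y)$. Combining this with Step~1, we get
\[
 \|\psi_{r-L}(y+z)-\Phi(y)\|_p\le C\sqrt L\,(1+NL^{-1/4})J_r(y)\big(1+|z|/\sqrt L\big)^2.
\]
Now \eqref{eq:gradpsi} with $Y=\Phi(y)$ shows that $N\le C(1+NL^{-1/4})$. For a
sufficiently large fixed $L$, this bounds $N$ independently of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

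Fix $t\ge2$ and $x\in\R^d$, and take $\lambda=a^{-1}x/t$ and $\beta=|\lambda|$.
Since $G_t$ and $\Err(t,\cdot)$ are even, \eqref{eq:law} reduces the problem to
the study of
\[
 \Delta=\frac{\psi_t(x)}{G_t(x)}-M_\infty.
\]
For $r<t$, put $g_r=G_{t-r}/G_t(0)$ and
\begin{equation}\label{eq:h}
 h_r(y)=\frac{G_{t-r}(x-y)}{G_t(x)}=e_r(y)\,g_r(y-ra\lambda),
\end{equation}
where the second equality follows from \eqref{eq:tilt}. As $h_0(0)=1$, formula
\eqref{eq:mild} gives, for $0<\tau<t$,
\begin{equation}\label{eq:Deltatau}
 \Delta_\tau:=\E[\Delta\mid\W_\tau]=\langle h_\tau-1,\psi_\tau\rangle=I_{0,\tau}[h-1].
\end{equation}
We will compare $\Delta_\tau^2$ with
\[
 \Err_\tau=\int_0^\tau\Big(\beta^2+\frac r{t^2}\Big)\varrho_\beta(r)\,\dif r.
\]
Note that $\Err_t=\Err(t,x)$ and
$\beta^2\ell_\beta(\tau)\le\Err_\tau\le4\Err_{\tau/2}$.

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
If $\tau\le t/2$ and $\Err_\tau\le c_p$, then $\|\Delta_\tau\|_p^2\le C\Err_\tau$.
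If $\Err_t\le c_p$, then $\|\Delta\|_p^2\le C\Err_t$.
\end{prop}

\begin{proof}
\emph{Step 1: times up to $t/2$.} For $r\le t/2$ we have
\[
 g_r\le C,\qquad|g_r(z)-1|\le C\frac{r+|z|^2}t,\qquad
 |\nabla g_r(z)|\le C\min\Big\{\frac{|z|}t,\frac1{\sqrt t}\Big\}.
\]
We apply Lemma~\ref{lem:BDG} to \eqref{eq:Deltatau} with $\sigma=r$, using
\eqref{eq:kernel} both with tilt $\lambda$ and with tilt $0$.

On the part of $[0,\tau]$ where $\beta^2r\ge1$, we estimate $I[h]$ and $I[1]$
separately. There $[h_r]_r\le Ce_r$, and so
\[
 [h_r]_r(y)\|\nabla\psi_r(y)\|_p\le C\beta\,\omega_r(y-ra\lambda),\qquad
 \|\nabla\psi_r(y)\|_p\le C\beta\,\omega_r(y).
\]
Where $\beta^2r\le1$, the inequality $|e_r-1|\le|\log e_r|(1+e_r)$ gives
\[
 [h_r-1]_r(y)\le C\Big(\beta\sqrt r+\frac rt\Big)\Big(1+\frac{|y|}{\sqrt r}\Big)^2(1+e_r(y)).
\]
In this range $(1+e_r(y))\|\nabla\psi_r(y)\|_p\le Cr^{-1/2}\omega_r(y)$, and
$(1+|y|/\sqrt r)^2\omega_r(y)$ is a bump of scale $r$. On both parts we may thus
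take $A(r)=C(\beta+\sqrt r/t)$, which proves the first assertion.

\emph{Step 2: times after $t/2$.} We have
\[
 \Delta=\Delta_{t/2}+I_{t/2,t}[h]-(M_\infty-M_{t/2}).
\]
The last term is controlled by \eqref{eq:mass}, because
$\Err_t\ge\varrho_0(t)/2\ge c\varrho_0(t/2)$. For the middle term, take
$\sigma=t-r$.

If $\beta^2t\ge1$, then \eqref{eq:h} and \eqref{eq:kernel} give
\[
 [h_r]_\sigma(y)\le Ct^{d/2}e_r(y)G_{2\sigma}(y-ra\lambda),\qquad
 e_r(y)\|\nabla\psi_r(y)\|_p\le C\beta t^{-d/2}.
\]
Hence $\|I_{t/2,t}[h]\|_p^2\le C\beta^2\ell_\beta(t)\le C\Err_t$.

If $\beta^2t\le1$, then $G_t(x)\ge ct^{-d/2}$, so
$|h_r|+\sqrt\sigma|\nabla h_r|\le Ct^{d/2}G_{2\sigma}(x-\cdot)$. We use
Lemma~\ref{lem:center}, and Lemma~\ref{lem:BDG} with $0$ in place of $\beta$,
to obtain
\[
 \|I_{t/2,t}[h]\|_p^2\le\frac C{t^2}\int_0^t\big(|x|^2+\sigma+\ell_0(t)\big)\varrho_0(\sigma)\,\dif\sigma.
\]
This too is at most $C\Err_t$, since by the Cauchy--Schwarz inequality
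\[
 \ell_0(t)^2\le\int_0^\infty\frac{\varrho_0(\sigma)}{1+\sigma}\,\dif\sigma
 \int_0^t(1+\sigma)\varrho_0(\sigma)\,\dif\sigma
 \le C\int_0^t\sigma\varrho_0(\sigma)\,\dif\sigma.\qedhere
\]
\end{proof}

\subsection{The lower bound}

The first chaos does not always give the right order, since $\hat R(0)$ may
vanish even for compressible $V$. The first two chaoses together do.

\begin{prop}\label{prop:lower}
Suppose that $x\in\Ran R(0)$, $0<\tau\le t/2$, and $\Err_\tau\le1$. If
$\tau\ge1$ or $\beta t\ge1$, then $\|\Delta_\tau\|_2^2\ge c\Err_\tau$.
\end{prop}

\begin{proof}
Let $\Ball$ be the unit ball of $\R^d$. Since $a$ commutes with $R(0)$, we have
$\lambda\in\Ran R(0)$. For nonzero $z\in\Ran R(0)$, the nonnegative analytic
function $k\mapsto|z|_k^2$ has integral $z\cdot R(0)z>0$, so it is positive
almost everywhere. So is $\tr\hat R$. By compactness of the unit sphere, for
each bounded $\phi$ that is positive almost everywhere on $\Ball$,
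\begin{equation}\label{eq:nondeg}
 \int_\Ball\phi(k)|\lambda|_k^2\,\dif k\ge c(\phi)\beta^2.
\end{equation}
Let $|\cdot|_{k,l}$ be the Hilbertian seminorm on
$\mathbf C^d\otimes\mathbf C^d$ given by $\hat R(k)\otimes\hat R(l)$, so that
$|z\otimes z'|_{k,l}=|z|_k|z'|_l$.

\emph{Step 1: the first two chaoses.} Put
$F_{r,k}(y)=-\nabla[\e^{\ii k\cdot y}(h_r(y)-1)]$. By \eqref{eq:Deltatau},
\eqref{eq:Q}, and integration by parts,
\[
 \|\Delta_\tau\|_2^2=\int_0^\tau\!\!\int\E\Big|\int F_{r,k}\psi_r\Big|_k^2\,\dif k\,\dif r.
\]
Apply the It\^o isometry to the martingale
$s\mapsto\int(H_{r-s}F_{r,k})\psi_s$, using \eqref{eq:mild}. Then use Jensen's
inequality and $\E\psi_s=G_s$. This gives
\begin{equation}\label{eq:chaos}
 \|\Delta_\tau\|_2^2\ge\int_0^\tau\!\!\int|K_1|_k^2\,\dif k\,\dif r
 +\int_0^\tau\!\!\int_0^r\!\!\iint|K_2|_{k,l}^2\,\dif k\,\dif l\,\dif s\,\dif r,
\end{equation}
where
\[
 K_1=\int F_{r,k}G_r,\qquad
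 K_2=\int\e^{\ii l\cdot z}H_{r-s}F_{r,k}(z)\otimes\nabla G_s(z)\,\dif z.
\]

Set $m=k+l$ and $v=(r-s)k+sm$. If $h_r-1$ is replaced by
$\e^{\zeta\cdot y-rq(\zeta)}$ with $\zeta\in\mathbf C^d$, these two Gaussian
integrals become
\[
 -\e^{-rq(k)+\ii r\zeta\cdot ak}(\zeta+\ii k),\qquad
 \e^{-(r-s)q(k)-sq(m)+\ii\zeta\cdot av}(\zeta+\ii k)\otimes(\zeta+\ii m).
\]
The constant $1$ corresponds to $\zeta=0$. By Fourier inversion, $h_r(y)$ is
the average of $\e^{\zeta\cdot y-rq(\zeta)}$ over $\zeta=\lambda+\ii\xi$, where
$\xi$ is centered Gaussian with covariance $(ta)^{-1}$. In this average, the
factor $\e^{-\xi\cdot av}$ shifts $\xi$ by $-v/t$ and contributes $\e^{q(v)/t}$.
So, writing
\[
 \Theta(v)=\e^{\ii\lambda\cdot av+q(v)/t},\qquad\mu=\lambda-\ii v/t,
\]
we find that $K_1=-\e^{-rq(k)}\Theta(rk)Z_1$ and
$K_2=\e^{-(r-s)q(k)-sq(m)}\Theta(v)Z_2$, where
\begin{align}
 Z_1&=\lambda-\ii rk/t+\ii\big(1-\Theta(rk)^{-1}\big)k,\label{eq:Z1}\\
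 Z_2&=\ii k\otimes\mu+\mu\otimes(\mu+\ii m)-(ta)^{-1}
 -\big(1-\Theta(v)^{-1}\big)k\otimes m.\label{eq:Z2}
\end{align}
We have $|\Theta|\ge1$ and $|1-\Theta(v)^{-1}|\le C|v|(\beta+|v|/t)$. In every
region of integration used below, the scalar factors in front of $Z_1$ and
$Z_2$ have modulus at least $c$.

\emph{Step 2: short times.} We show that
\begin{equation}\label{eq:lower1}
 \|\Delta_\tau\|_2^2\ge c(\beta^2+t^{-2})\min\{\tau,1\}.
\end{equation}
Let $\eta_0\in(0,1)$. If $\beta t\le\eta_0$, then $\tau\ge1$ by hypothesis. For
$k,l\in\Ball$ and $s<r\le\eta_0$, we have $Z_2=-(ta)^{-1}+O(\eta_0/t)$. The
matrix $P=\int_\Ball\hat R$ is real, symmetric, nonnegative, and nonzero, so
\[
 \iint_{\Ball\times\Ball}|a^{-1}|_{k,l}^2\,\dif k\,\dif l=\tr(a^{-1}Pa^{-1}P)>0.
\]
For a small fixed $\eta_0$, the second term in \eqref{eq:chaos} is therefore at
least $ct^{-2}$, which proves \eqref{eq:lower1} in this case. If
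$\beta t\ge\eta_0$, then $Z_1=\lambda+O(r\beta/\eta_0)$ for $k\in\Ball$ and
$r\le1$. Now \eqref{eq:lower1} follows from \eqref{eq:nondeg}, on restricting
the first term in \eqref{eq:chaos} to $r\le\min\{\tau,c\eta_0\}$.

\emph{Step 3: reduction to long times and small $\beta$.} Let $\eta\in(0,1/2)$
be a small constant, to be fixed in Steps~4 and~5, and let $s_0=\eta^{-4}$. If
$\tau\le2s_0$, then \eqref{eq:lower1} proves the proposition. It also does so
if $\tau\ge1$ and $\beta\ge\eta$, because $\Err_\tau\le1$. Assume from now on
that $\tau\ge2s_0$ and $\beta\le\eta$.

In the second term of \eqref{eq:chaos}, use $(l,m)$ as variables and restrict to
\begin{equation}\label{eq:region}
 s_0\le s\le\tau-1,\qquad s<r<s+1,\qquad l\in\Ball,\qquad|m|\le\eta s^{-1/2}.
\end{equation}
Put $\theta=\beta+\eta\sqrt s/t$. In this region $|k|\le2$, and
\begin{equation}\label{eq:sizes}
 |v-sm|\le2,\qquad|v|\le2\eta\sqrt s,\qquad|\mu|\le2\theta\le4\eta,\qquad
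 t^{-1}\le\eta\theta,\qquad\hat R(k)=\hat R(-l)+O(\eta).
\end{equation}
Until $\eta$ is fixed, the constants below do not depend on it.

\emph{Step 4: compressible fields.} By \eqref{eq:Z2} and \eqref{eq:sizes},
$Z_2=-\ii l\otimes(\lambda-\ii sm/t)+O(\eta\theta)$. Thus
\[
 |Z_2|_{k,l}^2=|l|_{-l}^2\,|\lambda-\ii sm/t|_l^2+O(\eta\theta^2).
\]
When we average over $m$, the term linear in $m$ vanishes, and the main term
becomes
\[
 |l|_{-l}^2\Big(|\lambda|_l^2+\frac{\eta^2s}{(d+2)t^2}\tr\hat R(l)\Big).
\]
The analytic function $l\mapsto|l|^2_{-l}$ is not identically zero, since $V$
is compressible. By \eqref{eq:nondeg}, the integral of the last display over
$l\in\Ball$ is at least $c\theta^2$. Fix $\eta$ small enough to absorb the
error $O(\eta\theta^2)$. The variable $m$ ranges over a ball of volume
$cs^{-d/2}$, so
\[
 \|\Delta_\tau\|_2^2\ge c\int_{s_0}^{\tau-1}\Big(\beta^2+\frac s{t^2}\Big)s^{-d/2}\,\dif s
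 \ge c(\Err_{\tau-1}-\Err_{s_0}).
\]
Since $\Err_{s_0}\le C(\beta^2+t^{-2})$ and $\Err_{\tau-1}\ge\Err_\tau/4$, this
and \eqref{eq:lower1} prove the proposition in the compressible case.

\emph{Step 5: incompressible fields.} If $d\ge3$, then
$\Err_\tau\le C(\beta^2+t^{-2})$, and \eqref{eq:lower1} suffices. If $d=2$, then
\begin{equation}\label{eq:Eplanar}
 \Err_\tau\le C(\beta^2+t^{-2})+C(\beta^4+t^{-2})\log\tau.
\end{equation}
Since $|k|_k=0$, the first and last terms of \eqref{eq:Z2} do not affect
$|Z_2|_{k,l}$. By \eqref{eq:region} and \eqref{eq:sizes}, the other two sum to
\[
 \Lambda+O(\beta s^{-1/2}+\eta/t),\qquad\text{where }\Lambda=\lambda\otimes\lambda-(ta)^{-1}.
\]
Testing $\Lambda$ on a unit vector orthogonal to $\lambda$ gives
$|\Lambda|\ge c/t$, and it follows that $|\Lambda|\asymp\beta^2+t^{-1}$. Hence
\[
 |Z_2|_{k,l}^2\ge\tfrac12|\Lambda|_{-l,l}^2-C\eta|\Lambda|^2-C\beta^2/s.
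\]
Let $n_l$ be a unit vector orthogonal to $l$. Then
$\hat R(\pm l)=(\tr\hat R(l))\,n_l\otimes n_l$, so
\[
 \int_\Ball|\Lambda|_{-l,l}^2\,\dif l
 =\int_\Ball(\tr\hat R(l))^2(n_l\cdot\Lambda n_l)^2\,\dif l\ge c|\Lambda|^2.
\]
The inequality holds because the integral is a positive definite quadratic form
on real symmetric matrices. Fix $\eta$ small and integrate over
\eqref{eq:region}. We get
\[
 \|\Delta_\tau\|_2^2\ge c(\beta^4+t^{-2})\log\frac{\tau-1}{s_0}-C\beta^2.
\]
Adding a large multiple of \eqref{eq:lower1} and comparing with
\eqref{eq:Eplanar} completes the proof.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound \eqref{eq:upper} is contained in Proposition~\ref{prop:upper}. As
$\E|\Delta|\le2$ always, it implies the upper bound in \eqref{eq:twosided}.

For the lower bound, let $\tau$ be the largest number in $(0,t/2]$ with
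$\Err_\tau\le c_4$. Then $\Err_\tau\ge\min\{c_4,\Err_t/4\}$. If $\tau<1$, then
$c_4=\Err_\tau\le\beta^2+t^{-2}$, which forces $\beta t\ge1$ once
$t^2\ge2/c_4$. So Propositions~\ref{prop:upper} and~\ref{prop:lower} both apply
to $\Delta_\tau$. By the Jensen and H\"older inequalities,
\[
 \E|\Delta|\ge\E|\Delta_\tau|\ge\frac{\|\Delta_\tau\|_2^3}{\|\Delta_\tau\|_4^2}
 \ge c\,\Err_\tau^{1/2}.
\]
This proves \eqref{eq:twosided}.

By \eqref{eq:table}, $\Err(t_n,x_n)\to0$ if and only if $|x_n|=o(x_*(t_n))$. In
that case \eqref{eq:upper} gives convergence in every $L^p$. Conversely,
suppose that $\Delta\to0$ in probability along the sequence. Since $\E\Delta=0$
and $\Delta^-\le M_\infty$, dominated convergence gives
$\E|\Delta|=2\E\Delta^-\to0$. Then $\Err(t_n,x_n)\to0$ by \eqref{eq:twosided}.

The lower bound in \eqref{eq:sup} follows from \eqref{eq:twosided} at a point
$x\in\Ran R(0)$ with $|x|=\sqrt t$. For the upper bound, first let
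$|x|\le t^{2/3}$. Then $\Err(t,x)\le Ct^{-1/6}$, so \eqref{eq:upper} applies
for large $t$, and \eqref{eq:table} gives
\[
 G_t(x)^2\Err(t,x)\le CG_t(x)^2(1+|x|^2/t)^2\eps_*(t)\le Ct^{-d}\eps_*(t).
\]
For $|x|>t^{2/3}$, apply Proposition~\ref{prop:kernel} with the tilt
$x/(|x|\sqrt t)$, which is admissible up to time $t$ when $t$ is large. Together
with \eqref{eq:mass}, it gives
\[
 \|\psi_t(x)\|_p+G_t(x)\|M_\infty\|_p\le Ct^{-d/2}\e^{-|x|/\sqrt t}
 \le Ct^{-d/2}\e^{-t^{1/6}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:as}}\label{sec:as}

\begin{proof}[Proof of Theorem~\ref{thm:as}]
\emph{Step 1: almost sure convergence.} Let $Y=u/G-U$. Let $n$ be large, and
let $\mathcal K\subset[n,n+1]\times\R^d$ be a unit cube that meets
$\{|x|\le t^\alpha\}$. By \eqref{eq:upper} and \eqref{eq:table},
\begin{equation}\label{eq:Ysmall}
 \|Y(t,x)\|_p\le Cn^{\alpha-\alpha_d}\log n,\qquad(t,x)\in\mathcal K.
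\end{equation}
For $(t,x)\in\mathcal K$, write $u(t,x)=\int u(t-1,y)u_{t-1,t}(y,x)\,\dif y$.
We use independence, Lemma~\ref{lem:short}, and \eqref{eq:law}, and we apply
Proposition~\ref{prop:kernel} with tilt $-\lambda$, where $\lambda=a^{-1}x/t$.
For $j\le2$, this gives
\[
 \|\nabla^ju(t,x)\|_p\le C\int\omega_{t-1}^\lambda(y)G_\kappa(x-y)\,\dif y
 \le\frac{Ct^{-d/2}}{e_t(x)}\le CG_t(x).
\]
By \eqref{eq:Udef}, $U$ satisfies the same Chapman--Kolmogorov relation, so
$\|\nabla^jU(t,x)\|_p\le C$ by \eqref{eq:mass}. Both fields solve
$\dif u=\A u\,\dif t-\nabla\cdot[uV(\dif t)]$, by
\cite[Proposition~2.1 and Corollary~3.2]{DG22}. The first derivatives of
$\log G_t(x)$ in $t$ and $x$ are bounded on $\mathcal K$, uniformly in
$\mathcal K$. The Burkholder--Davis--Gundy inequality therefore yields
\begin{equation}\label{eq:Yholder}
 \|Y(z)-Y(z')\|_p\le C|z-z'|^{1/2},\qquad z,z'\in\mathcal K.
\end{equation}

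We may assume that $\eps<1$. Take the geometric mean of the increment bounds
given by \eqref{eq:Ysmall} and \eqref{eq:Yholder}, with weights $1-\eps$ and
$\eps$. Since $\alpha_d-\alpha\le1/2$, Kolmogorov's continuity theorem gives,
for $p>2(d+1)/\eps$,
\[
 \Big\|\sup_{\mathcal K}|Y|\Big\|_p\le C(\eps)\,n^{\alpha-\alpha_d+\eps/2}\log n.
\]
For each $n$ we need $O(n^d)$ cubes. Taking $p$ large, we obtain \eqref{eq:as}
from Markov's inequality and the Borel--Cantelli lemma.

\emph{Step 2: correlations.} Let $\chi(z)=\E U(0,z)U(0,0)$. By
\cite[Proposition~2.3 and Corollary~3.2]{DG22}, $\chi$ is smooth and
\[
 |\chi(z)-1|\le C(1+|z|)^{-d},\qquad2\A\chi=\sum_{i,j}\partial_i\partial_j(R_{ij}\chi).
\]
By stationarity we may take $t>0$. Conditioning on the field up to time $0$
gives
\[
 \Cov(U(t,x),U(0,0))=H_t(\chi-1)(x)
 =-\frac12\sum_{i,j}\int_t^\infty\big(\partial_i\partial_jG_s*(R_{ij}\chi)\big)(x)\,\dif s.
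\]
For $t\le1$, the middle expression proves \eqref{eq:cov}. For $t\ge1$, the last
one is bounded by $C\int_t^\infty s^{-d/2-1}\e^{-c|x|^2/s}\,\dif s$, because
$R$ has compact support. This is at most $C(t+|x|^2)^{-d/2}$.

On the support of $R$ we have $\nabla^2G_s=G_s(0)[-(sa)^{-1}+O(s^{-2})]$. Hence
\[
 \lim_{t\to\infty}\frac{\Cov(U(t,0),U(0,0))}{G_t(0)}
 =\frac1d\int\tr(a^{-1}R)\chi
 =\frac{(2\pi)^d}d\int\tr(a^{-1}\hat R(k))\,\hat\chi(\dif k),
\]
where $\hat\chi$ is the spectral measure of $\chi$. It is the sum of $\delta_0$
and the spectral measure of $U(0,\cdot)-1$. The latter is absolutely
continuous, as $\chi-1\in L^2(\R^d)$. It is nonzero when $V$ is compressible,
since then $U\not\equiv1$ by \cite[Theorem~1.1]{DG22}. As $\tr(a^{-1}\hat R)$
is nonnegative everywhere and positive almost everywhere, the limit is positive.
\end{proof}

\end{document}
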